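# MULTIPLE TIMES, MINIMAL DIMENSIONS AND CURVED BACKGROUNDS FOR SCALE-RELATIVISTIC EXTENDED OBJECTS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Castro proposed that Dirac-Nambu-Goto actions are invariant under Nottale's scale-relativistic transformations only if an extra time is added to the $D$ spacetime dimensions. We prove a sharp version of this statement for all smooth backgrounds and any number of relativity groups. Suppose that commuting simple groups of real ranks $r_i$, together with $l$ scale boosts, preserve the action and all produce unbounded rapidities at one common point. Then the background has at least $l+\sum_i\max(1,r_i-1)$ times. The bound is attained for all simple pseudo-orthogonal groups. For Lorentz groups $SO(1,n_i)$ with $n_i\ge3$, the dimension is at least $2l+\sum_i n_i$, and the backgrounds of that dimension are locally warped products with de Sitter fibres. One Lorentz group and one boost thus require $D+1$ dimensions and two times. Without a common point the extra time is unnecessary, as anti-de Sitter space shows. No compactness, completeness, analyticity or field equation is assumed.

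## I. Introduction

Extra time dimensions recur in string theory, usually as a way of making a duality or a hidden symmetry manifest [4]. It is much less clear when a symmetry actually forces them.

Castro [1,2] proposed that Nottale's scale relativity [3] is such a symmetry. The main claim of [1] is that the action of a $p$-brane is scale-relativistic invariant if and only if the brane is embedded in $D+1$ dimensions, the new one being temporal. Several independent resolutions were expected to bring several times, and curved backgrounds were left open. The calculation in [1] checks invariance for one metric. It takes the new coordinate to be constant along the worldvolume, so that this coordinate drops out of the induced metric. It therefore does not establish necessity.

The closest rigorous results concern one time or compact spaces. Kowalsky [5] proved that a simple group with finite centre acting non-properly on a Lorentz manifold is locally $SO(1,n)$ or $SO(2,n)$. Her paper also treats other signatures under the stronger hypothesis of non-tame dynamics, which fails for the examples relevant here. Arouche, Deffaf, Melnick and Zeghib [6] extended the Lorentzian theorem to semisimple groups without $SL(2,\mathbb R)$ factors and obtained warped products. In arbitrary signature, rank bounds are known for isometric actions of finite volume [7] and for conformal actions on compact manifolds [8].

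The aim of this work is to count times and dimensions without either restriction. Let the background have dimension $N$ and $q$ times. Under the hypotheses stated at the start of section III we shall prove

$$\min(q,N-q)\ \ge\ l+\sum_{i=1}^k\max(1,r_i-1).$$

For Lorentz groups we shall also prove $N\ge 2l+\sum_i n_i$ and find the local form of every metric that attains equality. The main point is that the contributions of commuting groups add up. To our knowledge the first inequality is new for $q\ge2$ even for a single simple group.

Several ingredients are borrowed. Transferring non-properness to a linear representation is Kowalsky's idea [5], and Adams [9] used higher jets of Killing fields for this purpose. Minimal vectors come from Kempf and Ness and from Richardson and Slodowy [10]. They have been applied to curvature tensors by Helleland and Hervik [11]. The root count in 3.3 is a relative of the Berndt-Olmos inequality between index and rank [12], though it does not use that result.

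Section II recalls scale relativity, reduces invariance of the action to isometry, and shows why a hypothesis is needed. Section III contains the proofs. Section IV collects the consequences for strings and membranes.

## II. Scale Relativity and the Dirac-Nambu-Goto Action

In special scale relativity the logarithm $U=\ln(\varphi/\varphi_o)$ of a field and its scaling dimension $\delta$ form a two-vector. In suitable units,

$$U'=\frac{U-\beta\delta}{\sqrt{1-\beta^2}},\qquad \delta'=\frac{\delta-\beta U}{\sqrt{1-\beta^2}}.\tag{2.1}$$

The signs are those that preserve $-d\delta^2+dU^2$. For area resolutions $\beta=\ln(\Delta A/\Delta A_0)/\ln(\lambda_o^2/\Lambda^2)$, where $\Lambda$ is the Planck scale and $\lambda_o$ a reference scale. Volumes are treated likewise.

Take $D$ fields $\varphi^\mu$ with a Minkowski product, and write $\varphi=e^Un$ with $n\cdot n=1$ in the spacelike region. Up to its overall sign, and with the Wick rotation undone, the interval of [1] is

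$$ds^2=-d\delta^2+\frac{d\varphi\cdot d\varphi}{\varphi\cdot\varphi}=-d\delta^2+dU^2+ds^2(dS_{D-1}).\tag{2.2}$$

Here $dS_n$ is the unit de Sitter space of dimension $n$. We treat $\delta$ as an ordinary embedding coordinate, and all coordinates commute.

Now let $(M,\mathcal G)$ be any connected smooth background of dimension $N$ with $q$ negative directions. For $p+1<N$ consider

$$S=-\int d^{p+1}\sigma\sqrt{|\det h_{ab}|}+\int C,\qquad h_{ab}=\mathcal G_{MN}\,\partial_aZ^M\partial_bZ^N,\tag{2.3}$$

where $C$ is an optional $(p+1)$-form. Suppose that a vector field $X$ changes the Lagrangian only by the pull-back of a closed form, for all worldvolumes of some fixed non-degenerate signature.

The variation of the first term is proportional to the trace of $L_X\mathcal G$ over the tangent plane $P$ of the brane. This is even under reversal of the orientation of $P$, whereas the pull-back of a form is odd. So the trace vanishes on an open set of planes. Being rational in $P$, it vanishes on all non-degenerate planes.

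For an orthogonal basis $u_1,\dots,u_N$, the numbers $(L_X\mathcal G)(u_A,u_A)/\mathcal G(u_A,u_A)$ therefore sum to zero over every subset of size $p+1$. As $p+1<N$, they are all equal, hence all zero. Every non-null vector belongs to such a basis, so $L_X\mathcal G=0$. Conversely, isometries preserve the first term of (2.3). Thus the connected symmetry groups to be studied are groups of isometries.

A symmetry that preserves a positive-definite metric has no need of a time, so we must say what makes it a relativity. We call a group $\Gamma$ of isometries **relativistic at $x$** if there are $g_m\in\Gamma$ and $x_m\to x$ such that $g_mx_m$ converges while the differentials $dg_m(x_m)$ are unbounded.

A group containing a one-parameter family of boosts that fix $x$ is the simplest example. In (2.2), both $SO_0(1,D-1)$, for $D\ge3$, and the scale boosts are relativistic at every point with $\delta=U=0$.

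It is essential that the point be common to the two groups. Consider the quadric

$$-\delta^2+U^2+Y\cdot Y=-1,\qquad Y\in\mathbb R^{1,D-1}.\tag{2.4}$$

The Lorentz group acts on $Y$, and the scale boosts act on $(\delta,U)$ exactly by (2.1). The first group is relativistic where $Y=0$, and the second where $\delta=U=0$. All the Dirac-Nambu-Goto actions are invariant under both. Yet (2.4) is $AdS_{D+1}$, which has only one time. Invariance alone therefore does not imply an extra time.

## III. Extra Times and Dimensions from Commuting Relativity Groups

### 3.1 The Jets of the Symmetry

Let $G=G_1\times\dots\times G_k$ act on $M$ by isometries. Each $G_i$ is a connected non-compact simple Lie group with finite centre and real rank $r_i$. We assume that **every $G_i$ is relativistic at the same point $x$**. We also allow $l\ge0$ scale boosts, in either of two senses.

**(a)** There are commuting Killing fields $\xi_1,\dots,\xi_l$ that commute with $G$ and vanish at $x$. Their linearisations at $x$ are linearly independent and diagonalisable over $\mathbb R$.

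**(b)** $l=1$, and some group $\Gamma$ of isometries commuting with $G$ is relativistic at $x$. No fixed point is required.

For the $G_i$ we shall use only that the action is non-trivial and that the sequence $g_m$ leaves every compact set. The results thus cover every non-trivial non-proper action of such a group.

Regard $\mathfrak g=\bigoplus\mathfrak g_i$ as an algebra of Killing fields. An orthonormal frame at $z\in M$ identifies $T_zM$ with a fixed space $T$ of the same signature. In this frame we record

$$e(X)=X(z),\qquad a(X)=-\nabla X(z)\in\mathfrak{so}(T),\qquad R,\nabla R,\dots,\nabla^JR,\tag{3.1}$$

where $X\in\mathfrak g$ and $R$ is the curvature. In case (a) we also record $b_\nu=-\nabla\xi_\nu(z)$.

These data form a vector in a finite-dimensional representation $V_J$ of $\hat G=\mathrm{Ad}(G)\times O(T)$. A change of frame acts through $O(T)$. Transport of the frame by $g\in G$ acts through $\mathrm{Ad}(g)$, and transport by $\Gamma$ changes nothing. Let $v_J(x)$ be the data in one frame at $x$, and let $\mathcal C_J$ be the closure of their $\hat G$-orbit.

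On tensors $L_X=\nabla_X+a(X)$, and $L_X$ preserves the connection. This gives the standard identities [13]

$$e([X,Y])=a(X)e(Y)-a(Y)e(X),\tag{3.2}$$

$$a([X,Y])=[a(X),a(Y)]-R(e(X),e(Y)),\tag{3.3}$$

$$\nabla_{e(X)}(\nabla^jR)+a(X)\cdot\nabla^jR=0\qquad(j<J).\tag{3.4}$$

In case (a), $L_{\xi_\nu}$ reduces at $x$ to the action of $b_\nu$, so $b_\nu$ annihilates every entry of $v_J(x)$. All these relations are polynomial and $\hat G$-invariant, so they hold throughout $\mathcal C_J$. The characteristic polynomial of each combination $\sum c_\nu b_\nu$ is also constant on $\mathcal C_J$.

The symmetry cannot disappear in the closure. Let $\iota$ be the restriction of $(e,a)$ to $\mathfrak g_i$. Since $\mathfrak g_i=[\mathfrak g_i,\mathfrak g_i]$, equations (3.2) and (3.3) give

$$\|\iota\|\le C(1+\|R\|)\|\iota\|^2$$

with a fixed constant $C$. On the orbit $\iota\ne0$, because a Killing field is determined by its first jet. Hence $C(1+\|R\|)\|\iota\|\ge1$ on the orbit, and so on its closure.

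By (3.2) and (3.3), the kernel of $(e,a)$ is an ideal of $\mathfrak g$, and we have just seen that it contains no $\mathfrak g_i$. We conclude that **$(e,a)$ is injective at every point of $\mathcal C_J$**.

### 3.2 A Limit in Which Every Group Retains a Boost

We use the standard structure theory of real reductive groups [14]. Fix a Cartan involution $\theta$ of $\mathfrak g\oplus\mathfrak{so}(T)=\mathfrak k\oplus\mathfrak p$, with maximal compact subgroup $K\subset\hat G$. Give $V_J$ a Euclidean product for which $K$ acts orthogonally and $\mathfrak p$ symmetrically.

For $Y\in\mathfrak p$, let $V^-(Y)$ be the sum of its eigenspaces with eigenvalue $\le0$. Define $\mathcal N_i$ as the union of the $V^-(Y)$ over all $Y=(A,B)\in\mathfrak p$ with $0\ne A\in\mathfrak g_i$. Define $\mathcal N_0$ in the same way, using $Y=(0,B)\ne0$.

These sets are closed. Indeed, each $Y$ is $K$-conjugate into a fixed maximal abelian subspace of $\mathfrak p$, whose elements give only finitely many subspaces $V^-(Y)$. They are also $\hat G$-invariant, because $\hat G=KP_Y$ for a parabolic subgroup $P_Y$ that preserves $V^-(Y)$.

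We next show that $v_J(x)\in\mathcal N_i$. Take $g_m\in G_i$ and $x_m\to x$ as in the definition, and choose smooth frames near $x$ and near $\lim g_mx_m$. The differentials become elements $o_m\in O(T)$. The data $v_m$ at $x_m$ tend to $v_J(x)$, and $(\mathrm{Ad}\,g_m,o_m)v_m$ converges. Write

$$(\mathrm{Ad}\,g_m,o_m)=\kappa_m\,e^{Y_m}\,\kappa_m',\qquad \kappa_m,\kappa_m'\in K,$$

with $Y_m=(A_m,B_m)$ in a fixed maximal abelian subspace of $\mathfrak p\cap(\mathfrak g_i\oplus\mathfrak{so}(T))$. The centre of $G_i$ is finite, so along a subsequence $|A_m|\to\infty$ and $\kappa_m'\to\kappa'$.

Every weight $\chi$ that occurs in $\kappa'v_J(x)$ must satisfy $\chi(Y_m)\le C'$ for some constant $C'$. The polyhedron defined by these inequalities is the sum of a bounded set and the cone defined by $\chi(Y)\le0$. Since $A_m$ is unbounded, the cone contains an element with $A\ne0$. This proves the assertion. The same argument gives $v_J(x)\in\mathcal N_0$ in case (b). Consequently all of $\mathcal C_J$ lies in these sets.

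We now choose the order $J$. Let $d_J$ be the smallest dimension of an orbit in $\mathcal C_J$. Orbits are semialgebraic, so their boundaries have smaller dimension [15]. An orbit of dimension $d_J$ is therefore closed.

Forgetting the top derivative maps $\mathcal C_{J+1}$ equivariantly into $\mathcal C_J$, so $d_J\le d_{J+1}\le\dim\hat G$. Fix $J$ with $d_J=d_{J+1}$. An orbit of smallest dimension in $\mathcal C_{J+1}$ then projects onto a closed orbit in $\mathcal C_J$. Let $v$ be a vector of least norm in that closed orbit.

From now on $e,a,b_\nu$ denote the entries of $v$, and $\mathfrak s\subset\mathfrak g\oplus\mathfrak{so}(T)$ is its stabiliser. Because $v$ lifts to $\mathcal C_{J+1}$, equation (3.4) is available for $j=J$ too. The identities of 3.1 thus yield

$$e(X)=0\quad\Longrightarrow\quad (X,a(X))\in\mathfrak s.\tag{3.5}$$

Minimality of $v$ has two consequences.

First, suppose that $v\in V^-(Y)$. A component with negative eigenvalue would make $\|e^{tY}v\|<\|v\|$ for $t>0$, so $Yv=0$. Hence, for each $i$, the space $\mathfrak s\cap\mathfrak p$ contains some $(A,B)$ with $0\ne A\in\mathfrak g_i$. In case (b) it also contains some $(0,B)\ne0$.

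Second, $\langle Yv,v\rangle=0$ for all $Y\in\mathfrak p$. If $(W+Y)v=0$ with $W\in\mathfrak k$ and $Y\in\mathfrak p$, then

$$0=\langle[W,Y]v,v\rangle=-2\langle Wv,Yv\rangle=2\|Yv\|^2.$$

So $\mathfrak s$ is $\theta$-stable.

Put $\mathfrak s_0=\mathfrak s\cap\mathfrak{so}(T)$. Let $\mathfrak s_i$ be its orthogonal complement in $\mathfrak s\cap(\mathfrak g_i\oplus\mathfrak{so}(T))$, with respect to the sum of the Killing and trace forms. The spaces $\mathfrak s_0,\dots,\mathfrak s_k$ are $\theta$-stable ideals of $\mathfrak s$ with zero pairwise intersections, so they commute. Each $\mathfrak s_i$ with $i\ge1$ is a graph,

$$\mathfrak s_i=\{(X,\rho_i(X)):X\in\mathfrak h_i\},$$

over a $\theta$-stable subalgebra $\mathfrak h_i\subset\mathfrak g_i$. By the first consequence and (3.5),

$$\mathfrak h_i\cap\mathfrak p\ne0,\qquad \ker(e|_{\mathfrak g_i})\subset\mathfrak h_i.\tag{3.6}$$

For $(X,B)\in\mathfrak s$ and $Y\in\mathfrak g$ we have

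$$Be(Y)=e([X,Y]),\qquad [B,a(Y)]=a([X,Y]).\tag{3.7}$$

As $(e,a)$ is injective, $B=0$ forces $X=0$. Thus $\mathfrak s$ acts faithfully on $T$.

Finally, **$\mathfrak s_0\cap\mathfrak p$ contains an abelian subspace of dimension $l$**. In case (b) this has been shown. In case (a) the $b_\nu$ lie in $\mathfrak s_0$, and so do their transposes $-\theta b_\nu$. Every element of $\mathfrak s_0$ commutes with $b_\nu$, which is an entry of $v$. So $b_\nu$ is a normal matrix with real spectrum, that is, $b_\nu\in\mathfrak p$. The $b_\nu$ are independent because every non-trivial combination of them keeps a non-zero eigenvalue.

### 3.3 A Count of Roots

In this subsection $\mathfrak g$ is one simple factor, of real rank $r$, and $\mathfrak h\ne\mathfrak g$ is a $\theta$-stable subalgebra with $\mathfrak h\cap\mathfrak p\ne0$. Choose a maximal abelian subspace $\mathfrak a_1$ of $\mathfrak h\cap\mathfrak p$. Extend it to a maximal abelian subspace $\mathfrak a=\mathfrak a_1\oplus\mathfrak a_2$ of $\mathfrak g\cap\mathfrak p$, with $\mathfrak a_2\perp\mathfrak a_1$. Write $d=\dim\mathfrak a_1\ge1$ and $c=\dim\mathfrak a_2$, so that $r=d+c$.

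For generic $A\in\mathfrak a_1$, let $\mathfrak g^+$, $\mathfrak h^+$ and $\mathfrak m^+$ be the sums of the positive eigenspaces of $\mathrm{ad}A$ in $\mathfrak g$, $\mathfrak h$ and $\mathfrak h^\perp$. We need a lower bound for $\tau=\dim\mathfrak m^+$.

The projection of $\mathfrak a_2$ to $\mathfrak h$ lies in $\mathfrak p$ and commutes with $\mathfrak a_1$. It therefore lies in $\mathfrak a_1$, and so vanishes. Thus $\mathfrak a_2\subset\mathfrak h^\perp$ and

$$[\mathfrak a_2,\mathfrak h^+]\subset\mathfrak m^+.\tag{3.8}$$

*First estimate: $\tau\ge d$.* The elements of $\mathfrak h$ that act trivially on $\mathfrak h^\perp$ form a proper ideal of $\mathfrak g$, which must be zero. So the weights of $\mathfrak a_1$ on $\mathfrak h^\perp$ span $\mathfrak a_1^*$. They come in opposite pairs, which gives the estimate.

*Second estimate: $\tau\ge c$.* The restricted roots with $\alpha(A)>0$ span $\mathfrak a^*$, because their span is invariant under the Weyl group and the root system is irreducible. Let $\Phi'$ consist of those whose root space is orthogonal to $\mathfrak h^+$, and let $\Phi''$ be the rest. The root spaces of $\Phi'$ lie in $\mathfrak m^+$.

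Choose $X\in\mathfrak h^+$ with a non-zero component in every root space of $\Phi''$. The kernel of $Y\mapsto[Y,X]$ on $\mathfrak a_2$ is the common kernel of $\Phi''$ there, and has dimension at most $|\Phi'|$. By (3.8) the image lies in $\mathfrak m^+$, and it is orthogonal to the root spaces of $\Phi'$. Hence $\tau\ge|\Phi'|+(c-|\Phi'|)=c$.

These two estimates give $\tau\ge\max(1,r-1)$ unless $d,c\ge2$.

*Third estimate, for $d,c\ge2$.* Work in the reduced irreducible system $\Phi$ of indivisible restricted roots. Let $\Phi_1$ be the roots vanishing on $\mathfrak a_2$, and $\Phi_2$ those vanishing on $\mathfrak a_1$. Let $\mu$ be the number of pairs $\pm\alpha$ in neither set.

For generic $Y\in\mathfrak a_2$, the symmetric operator $\mathrm{ad}Y$ has at least $\mu$ non-zero eigenvalues on $\mathfrak g^+$, and at least half of them have the same sign. By (3.8) its quadratic form vanishes on $\mathfrak h^+$, which has codimension $\tau$. Therefore $\tau\ge\mu/2$.

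An irreducible system of rank $r$ and Coxeter number $h\ge r+1$ has $rh/2$ positive roots [14]. The subsystem $\Phi_1$ is conjugate to one obtained by deleting at least $c$ nodes of the Dynkin diagram. Enlarging a connected subdiagram by one adjacent node raises the height of the highest root, and hence the Coxeter number, by at least one. So every component of $\Phi_1$ has Coxeter number at most $h-c$. Likewise every component of $\Phi_2$ has Coxeter number at most $h-d$. It follows that

$$\mu\ \ge\ \frac{rh}2-\frac{d(h-c)}2-\frac{c(h-d)}2=dc.\tag{3.9}$$

This inequality is strict, for the following reasons.

- In type $A_r$, a set of roots of rank $r$ is a connected graph on $r+1$ vertices, so it cannot split into two non-empty orthogonal sets. Hence $\Phi_1$ has rank less than $d$, or $\Phi_2$ has rank less than $c$.
- The other types of rank $r\ge4$ have $h=2r$ for $B_r$ and $C_r$, $h=2r-2$ for $D_r$, and $h=12,12,18,30$ for $F_4,E_6,E_7,E_8$. In each of them, every proper connected subdiagram has Coxeter number at most $h-2$. The bound $h-c$ then improves to $h-c-1$.

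Since $(d-2)(c-2)\ge0$, we obtain $\mu\ge dc+1\ge2r-3$, and the integer $\tau$ is at least $r-1$. In every case, therefore,

$$\tau\ \ge\ \max(1,r-1).\tag{3.10}$$

### 3.4 The Number of Times

Return to the vector $v$. Call the index $i$ of the *first kind* if $\mathfrak h_i\ne\mathfrak g_i$, and of the *second kind* if $\mathfrak h_i=\mathfrak g_i$.

Let $\mathfrak f$ be the sum of $\mathfrak s_0$ and the $\mathfrak s_i$ of the second kind. Let $T_1\subset T$ be the subspace annihilated by $\mathfrak f$. Because $\mathfrak f$ is $\theta$-stable, $T_1$ is invariant under the reflection of $T$ that defines $\theta$, and is therefore non-degenerate. So we have an $\mathfrak s$-invariant orthogonal splitting

$$T=T_1\oplus T_2,$$

and $\mathfrak f$ acts faithfully on $T_2$.

The algebra $\mathfrak f$ contains an abelian subspace of $\mathfrak p$ of dimension $l+\sum_{\rm second}r_i$. The real rank of $\mathfrak{so}(T_2)$ is the dimension of a maximal null subspace of $T_2$. Hence $T_2$ contains a null subspace of dimension $l+\sum_{\rm second}r_i$.

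For $i$ of the first kind, (3.7) gives $e(\mathfrak g_i)\subset T_1$. By (3.6), $e$ is injective on $\mathfrak h_i^\perp\subset\mathfrak g_i$. This module is completely reducible, since $\mathfrak h_i$ is $\theta$-stable. Let $\mathfrak u_i=[\mathfrak h_i,\mathfrak h_i^\perp]$ be the sum of its non-trivial summands.

The algebra $\rho_j(\mathfrak h_j)$ annihilates $e(\mathfrak u_i)$ for $i\ne j$, and annihilates no non-zero vector of $e(\mathfrak u_j)$. The sum of the $e(\mathfrak u_i)$ is therefore direct:

$$\bigoplus_{\rm first}e(\mathfrak u_i)\subset T_1.\tag{3.11}$$

Choose $A_i$ as in 3.3 and put $B=\sum_{\rm first}\rho_i(A_i)$. On $e(\mathfrak u_i)$ this operator acts as $\mathrm{ad}A_i$. It is skew for the metric, so its eigenvectors with positive eigenvalues span a null subspace. By (3.10) and (3.11), $T_1$ contains a null subspace of dimension $\sum_{\rm first}\max(1,r_i-1)$.

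Adding the two null subspaces, we arrive at the first result.

**Under the hypotheses of 3.1,**

$$\min(q,N-q)\ \ge\ l+\sum_{i=1}^k\max(1,r_i-1).\tag{3.12}$$

The bound is exact for every choice of simple groups $G_i=SO_0(r_i,s_i)$ with $r_i\le s_i$. For $r_i=1$ take $dS_{s_i}$, which has one time. For $r_i\ge2$ take the quadric $y\cdot y=-1$ in a space with $r_i$ times and $s_i$ space directions, which has $r_i-1$ times. In both cases every point is fixed by boosts. The product of these spaces with $l$ Minkowski planes satisfies the hypotheses and has exactly the number of times on the right of (3.12).

### 3.5 The Number of Dimensions

From here on $\mathfrak g_i=\mathfrak{so}(1,n_i)$ with $n_i\ge3$.

Consider an index of the first kind, and write $n=n_i$. The space $\mathfrak h_i\cap\mathfrak p$ is a subspace $\mathbb R^j$ of the boosts $\mathbb R^n$. It generates $\mathfrak{so}(1,j)$, so $1\le j\le n-1$. The compact part of $\mathfrak h_i$ preserves $\mathbb R^j$, whence

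$$\mathfrak{so}(1,j)\subset\mathfrak h_i\subset\mathfrak{so}(1,j)\oplus\mathfrak{so}(n-j).$$

Thus $\mathfrak u_i$ contains $\mathbb R^{1,j}\otimes\mathbb R^{n-j}$, and

$$\dim\mathfrak u_i\ge(j+1)(n-j)=n+j(n-1-j)\ge n.$$

Equality requires $\mathfrak h_i=\mathfrak{so}(1,n-1)$. By (3.11), $\dim T_1\ge\sum_{\rm first}n_i$.

Next let $\mathfrak t\subset\mathfrak f$ be the sum of the $l$-dimensional subspace found in 3.2 and a Cartan subalgebra of each $\mathfrak s_i$ of the second kind. It acts faithfully on $T_2$ by commuting semisimple operators. Hence

$$\dim T_2\ge2\dim\mathfrak t=2l+2\sum_{\rm second}\Big\lfloor\frac{n_i+1}2\Big\rfloor\ge2l+\sum_{\rm second}n_i.$$

Suppose that equality holds throughout and that some $i$ is of the second kind. Then $n_i$ is even, $\dim T_2$ is even, and $\mathfrak t$ is a Cartan subalgebra of $\mathfrak{so}(T_2)$. The complex roots of $\mathfrak g_i$ are then among those of $\mathfrak{so}(T_2)$, which all have the same length for the trace form. On $\mathfrak g_i$ this form is a non-zero multiple of the Killing form, and it makes $\mathfrak g_i$ orthogonal to its centraliser. So the roots of $\mathfrak g_i$ would all have the same length. This is impossible, since $\mathfrak g_i$ has type $B_{n_i/2}$ with $n_i/2\ge2$.

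This proves the second result.

**If $\mathfrak g_i=\mathfrak{so}(1,n_i)$ with $n_i\ge3$, then**

$$N\ \ge\ 2l+\sum_{i=1}^kn_i.\tag{3.13}$$

If equality holds, every index is of the first kind, $\mathfrak h_i=\mathfrak{so}(1,n_i-1)$, and $T_1=\bigoplus E_i$ with $E_i=e(\mathfrak h_i^\perp)$. Moreover $T_2$ has signature $(l,l)$.

### 3.6 The Backgrounds of Minimal Dimension

Assume equality in (3.13). We first complete the description of the limit $v$, and then carry it back to $x$.

Since $n_i\ge3$, we have $[\mathfrak h_i,\mathfrak h_i]=\mathfrak h_i$ and $[\mathfrak h_i,\mathfrak g_i]=\mathfrak g_i$. By (3.7), $e(\mathfrak g_i)\subset\rho_i(\mathfrak h_i)T_1=E_i$. Comparing dimensions in (3.6) gives $\ker(e|_{\mathfrak g_i})=\mathfrak h_i$.

For $X'\in\mathfrak h_i$, equation (3.5) shows that $a(X')-\rho_i(X')\in\mathfrak s_0$. As $\mathfrak s_0$ commutes with $\mathfrak s_i$, equation (3.7) gives $a([X,X'])=\rho_i([X,X'])$ for $X,X'\in\mathfrak h_i$. Hence $a=\rho_i$ on $\mathfrak h_i$.

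On $T_2$ the algebra $\rho_i(\mathfrak h_i)$ commutes with the Cartan subalgebra $\mathfrak t$. It is therefore abelian there, and so zero. Thus $a(\mathfrak h_i)$ annihilates the complement $F_i=T_2\oplus\bigoplus_{j\ne i}E_j$ of $E_i$.

Now take a point $v'=(e',a',\dots)$ of the orbit of $v_J(x)$ within a small distance $\epsilon$ of $v$. It describes the symmetry at $x$ itself, in another frame and up to an inner automorphism of $\mathfrak g$. Define

$$\mathfrak h_i'=\{X\in\mathfrak g_i:e'(X)\in F_i\}.$$

This subspace has the dimension of $\mathfrak h_i$ and lies within $O(\epsilon)$ of it. Let $\omega$ be the norm of $e'$ on $\mathfrak h_i'$.

For bounded $X,Y\in\mathfrak h_i'$, the operators $a'(X)$ and $a'(Y)$ are $O(\epsilon)$ on $F_i$. So (3.2) gives $e'([X,Y])=O(\epsilon\omega)$. Write $[X,Y]=W+W'$ with $W\in\mathfrak h_i'$ and $W'\in\mathfrak h_i^\perp$. Projecting onto $E_i$ along $F_i$ shows that $W'=O(\epsilon\omega)$, and then $e'(W)=O(\epsilon\omega)$.

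Because $\mathfrak h_i=[\mathfrak h_i,\mathfrak h_i]$, we can choose such elements $W$ to form a basis of $\mathfrak h_i'$ close to a fixed basis of $\mathfrak h_i$. Hence $\omega=O(\epsilon\omega)$, and $\omega=0$ for small $\epsilon$. So $\mathfrak h_i'$ is exactly the stabiliser of $x$ in $\mathfrak g_i$.

Being close to $\mathfrak h_i$, this subalgebra is semisimple. Its Casimir operator on $\mathbb R^{1,n_i}$ has a simple eigenvalue near zero with a spacelike eigenline, and $\mathfrak h_i'$ must annihilate that line. By dimension, $\mathfrak h_i'$ is conjugate to $\mathfrak{so}(1,n_i-1)$.

The representation $\pi$ of $\mathfrak h_i'$ on $T/e'(\mathfrak g_i)$ has norm $O(\epsilon)$. The same brackets give $\|\pi\|\le C\|\pi\|^2$ with $C$ independent of $\epsilon$, so $\pi=0$.

Let $H\subset G$ be the connected group with algebra $\bigoplus\mathfrak h_i'$. Complete reducibility now gives an orthogonal decomposition

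$$T_xM=F\oplus\bigoplus_i e'(\mathfrak g_i),$$

where $F$ is the space fixed by $H$. It is close to $T_2$, so it has signature $(l,l)$.

Let $\mathcal B$ be the image under $\exp_x$ of a small ball in $F$. Near $x$ this is the fixed set of $H$. The equivariant map $G/H\times\mathcal B\to M$, $(gH,y)\mapsto gy$, is a local diffeomorphism at $(H,x)$.

At each point $(H,y)$ the pulled-back metric is $H$-invariant. The modules $\mathfrak g_i/\mathfrak h_i'$ are non-trivial, mutually inequivalent and absolutely irreducible. So the metric is block diagonal, and each of these blocks is a multiple of the de Sitter metric. Invariance under $G$ gives the third result.

**If equality holds in (3.13), then near $x$**

$$ds^2=ds^2_{\mathcal B}+\sum_{i=1}^kw_i(y)\,ds^2(dS_{n_i}),\tag{3.14}$$

**where $\mathcal B$ has signature $(l,l)$, the $w_i$ are nowhere-vanishing functions on $\mathcal B$, and $G_i$ acts in the standard way on the $i$-th fibre.**

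The number of times takes its minimal value $k+l$ exactly when all the $w_i$ are positive.

A Killing field that commutes with $G$ is tangent to the fixed set $\mathcal B$. It is therefore the lift of a Killing field of $\mathcal B$ that preserves the $w_i$. Conversely, take any base with $l$ boosts as in (a), and any nowhere-vanishing functions $w_i$ invariant under them. Then (3.14) satisfies all our hypotheses.

For $k=l=1$ in case (a), normal coordinates $(\delta,U)$ on $\mathcal B$ linearise the boost, which becomes precisely Nottale's transformation (2.1). For example,

$$ds^2=f(\delta^2-U^2)\,(-d\delta^2+dU^2)+w(\delta^2-U^2)\,ds^2(dS_{D-1})$$

is admissible for arbitrary smooth positive $f$ and $w$. The metric (2.2) is the case $f=w=1$.

The condition $n_i\ge3$ cannot be dropped from (3.14). Let $SL(2,\mathbb R)$ act on the first factor of $\mathbb R^{2,2}=\mathbb R^2\otimes\mathbb R^2$, and a boost on the second. The dimension is $2l+n=4$, but the origin is a fixed point.

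## IV. Concluding Remarks

For Dirac-Nambu-Goto actions whose symmetry groups satisfy the hypotheses of 3.1, we have established the following.

1) The Lorentz group $SO_0(1,D-1)$, $D\ge4$, and one area or volume boost require two times and $D+1$ dimensions. Up to overall sign, the signatures $(9,2)$ and $(10,2)$ proposed in [1] are the only ones of minimal dimension for $D=10$ and $D=11$.

2) In $D+1$ dimensions, all the curved backgrounds are given locally by (3.14).

3) If each of the $p+1$ resolutions of a $p$-brane has its own commuting boost, then $p+2$ times and $D+2p+1$ dimensions are required, and they suffice. If instead the boosts combine with rotations into $SO_0(1,p+1)$, $p\ge1$, two times are necessary and sufficient, as on $dS_{D-1}\times dS_{p+1}$.

4) A simple relativity group has real rank at most $q+1$. In particular, a background with two times admits none of rank greater than three.

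The extra times have a cost. A worldvolume with one time has $q-1$ timelike normal directions, and the fluctuations along them have kinetic terms of the wrong sign. Inequality (3.12) is thus also a lower bound on the number of such fields. By (2.4), they can be avoided when the motion and scale groups are relativistic at different points.

Some questions remain open. The bound (3.12) is exact for pseudo-orthogonal groups, but not for all simple groups: Kowalsky's theorem already excludes $SU(1,2)$ with one time. We have not determined the exact number of times for the remaining groups. The classification (3.14) is local and concerns the minimal dimension only. Our results are classical, and they do not address the matrix-valued coordinates suggested in [1] or the survival of scale relativity after quantisation.
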